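\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}

\title{Renewal departures from a single server queue:\\ a converse to Burke's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By Burke's theorem, the departures from a stationary $M/M/1$ queue form a renewal process. We find all $GI/GI/1$ queues with this property, answering a question that goes back to Daley. Apart from a constant service time that never causes a wait, the interarrival and service times must be, up to a common shift, both exponential or both geometric on the same lattice. No moment, density or nonlattice condition is imposed. Next, we show that last passage percolation with nonconstant iid weights has a product form stationary law only for shifted exponential or geometric weights, and that the directed polymer has one only for inverse gamma weights.
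\end{abstract}

\section{Introduction}

We study the departures from a $GI/GI/1$ queue, that is, a single first-come first-served server with unlimited waiting room and renewal input. Customers are indexed by $n\in\mathbb Z$. Customer $n$ has service time $S_n$, and $A_n$ is the time between the arrivals of customers $n$ and $n+1$. The sequences $\{A_n\}$ and $\{S_n\}$ are independent, and each consists of iid nonnegative random variables. The waiting time $W_n$, sojourn time $V_n$, idle time $I_n$ and interdeparture time $D_n$ satisfy
\begin{align}
 V_n&=W_n+S_n, \label{eq:V}\\
 W_{n+1}&=(V_n-A_n)^+,\qquad I_n=(A_n-V_n)^+, \label{eq:WI}\\
 D_n&=I_n+S_{n+1}. \label{eq:D}
\end{align}
We always take the queue to be stable and in its stationary regime, so that
\begin{equation}\label{eq:stable}
 W_n=\sup_{j\ge0}\sum_{k=1}^{j}(S_{n-k}-A_{n-k})<\infty\quad\text{almost surely}.
\end{equation}
A sufficient condition is $\E S<\E A$. Here and below, a letter without an index denotes a generic term of its sequence.

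The departure process is called \emph{renewal} if the $D_n$ are iid. Burke \cite{Burke} proved that this holds when $A$ and $S$ are exponential. It also holds for geometric times (see \cite{DMO}). Which other pairs of laws have this property is an old question in the theory of output processes; see Daley \cite{Daley68,Daley76}. We make two contributions.

First, Theorem~\ref{thm:queue} answers the question for arbitrary laws. After a common shift, the exponential and geometric queues are the only nontrivial examples. The conclusion already follows if each interdeparture time is independent of the sums of consecutive ones that immediately precede it.

Second, we turn to random growth, where \eqref{eq:V}--\eqref{eq:D} update one row of last passage percolation. Theorem~\ref{thm:growth} lists the iid real-valued weights for which this model, or its positive temperature version, has a stationary law with iid increments. They are exactly the weights of the known solvable models.

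Queues in series illustrate the first result. Parametric decomposition methods such as \cite{Whitt} treat every station as a $GI/GI/1$ queue, and so treat the internal flows as renewal. The heavy traffic limit of the line is a semimartingale reflecting Brownian motion (SRBM). In that limit, the first station is independent of the others if and only if $A$ and $S$ have the same coefficient of variation \cite[Corollary 2]{DMW}. Corollary~\ref{cor:tandem} shows that much more is needed for the flows to be renewal before the limit is taken. The entire distributions must belong to one memoryless family.

The question has been answered when one of the two laws is exponential. Finch \cite{Finch} treated $M/G/1$, Daley \cite{Daley68} treated $GI/M/1$, and finite waiting rooms are considered in \cite{DFM}. For general laws, Berman and Westcott \cite{BW} obtained the necessary condition that $D$ and $A$ have the same law. Ganesh, O'Connell and Prabhakar \cite{GOP} showed that the large deviation rate functions preserved by a discrete-time queue are exponential tilts of that of the service process. Lemmas~\ref{lem:same} and \ref{lem:tilt} below are versions of these two observations, proved here without side conditions. As far as we know, the problem has remained open when both laws are arbitrary.

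For last passage percolation, stationary laws with ergodic increments exist for general weights \cite{MP,GRS}. Their independence in the solvable cases is the basis of the fluctuation results in \cite{BCS,Sep}. Alevy and Krishnan \cite{AK} give a criterion for certain adjacent increments to be negatively correlated. The earlier characterizations that we know assume more than we do, namely that horizontal and vertical increments are independent of each other. In our notation, they assume that $D_0$ and $V_1$ are independent. Since $\min(D_0,V_1)=S_1$ and $D_0-V_1=A_0-V_0$, Crawford's theorem \cite{Crawford} then gives exponential or geometric laws. Chaumont and Noack \cite{CN} classify polymers under a hypothesis of this kind. The difficulty in our setting is that the departures see the queue only through the truncated quantity $(A_n-V_n)^+$, which in general does not determine the law of $V_n$.

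Our method comes from Dai, Miyazawa and Wu \cite{DMW}, who study when the stationary distribution of an SRBM splits into two independent blocks. They multiply the process by the inverse of its reflection matrix, which removes unwanted regulators from a block. They also show that independence makes the boundary measures in the basic adjoint relationship (BAR) factorize, and they reach the boundary by sending a transform variable to infinity. The BAR then closes and yields conditions on the primitive data.

Here the regulator is the idle time, and the two blocks are the past departures and the next one. Identity \eqref{eq:T} removes the regulator, and Lemma~\ref{lem:factor} factorizes the boundary term. For an SRBM, the closed BAR is an identity between polynomials. For the queue, a symmetry of the Wiener--Hopf factors turns it into a functional equation for an unknown Laplace transform. We solve this equation by sending one variable to infinity.

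The results are stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proofs}. Section~\ref{sec:conclusion} describes what remains open. Appendix~\ref{app:facts} states the classical facts that we use, and Appendix~\ref{app:suff} contains the sufficiency proofs. Table~\ref{tab:notation} collects our notation.

\begin{table}[h]
\centering
\begin{tabular}{ll}
 $F_A$, $F_S$ & the laws of $A$ and $S$\\
 $a(\theta)$, $s(\theta)$, $d(\theta)$ & $\E e^{-\theta A}$, $\E e^{-\theta S}$, $\E e^{-\theta D}$\\
 $b(\theta)$ & $\E e^{-\theta I}$, the transform of the boundary term\\
 $m(\theta)$ & $-a'(\theta)/a(\theta)$\\
 $T_n$ & $D_0+\cdots+D_{n-1}$\\
 $e_h(z)$ & $(1-e^{-hz})/h$ for $h>0$, and $z$ for $h=0$
\end{tabular}
\caption{Notation}\label{tab:notation}
\end{table}

\section{Main results}\label{sec:main}

We first define the memoryless families. Let $c\in\mathbb R$ and $h\ge0$.
\begin{itemize}
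\item $\M(c,0)$ is the set of laws of $c+\xi$, where $\xi$ is exponential with some rate $\lambda>0$.
\item For $h>0$, $\M(c,h)$ is the set of laws of $c+h\xi$, where $\PP(\xi=k)=(1-e^{-\lambda h})e^{-\lambda hk}$ for $k=0,1,\ldots$ and some $\lambda>0$.
\end{itemize}
In both cases we call $\lambda$ the rate of the law.

\begin{theorem}\label{thm:queue}
For a stable $GI/GI/1$ queue, the following are equivalent.
\begin{itemize}
\item[(i)] The departure process is renewal.
\item[(ii)] $D_n$ is independent of $D_0+\cdots+D_{n-1}$ for every $n\ge1$.
\item[(iii)] Either $S$ is constant and $A\ge S$ almost surely, or $F_A$ and $F_S$ belong to the same family $\M(c,h)$.
\end{itemize}
Under these conditions, $D$ has the same law as $A$.
\end{theorem}

\begin{remark}
The shift cannot be omitted. Adding $c$ to every $A_n$ and $S_n$ leaves $W_n$ and $I_n$ unchanged and adds $c$ to every $D_n$. On the other hand, suppose that $A$ is positive and takes arbitrarily small values, and that $S$ is not identically zero. Then the theorem says that only the $M/M/1$ queue has renewal departures.
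\end{remark}

Theorem~\ref{thm:queue} is proved in Section~\ref{sec:proof1}. The following corollary is proved in Appendix~\ref{app:suff}.

\begin{corollary}\label{cor:tandem}
Consider $k$ stations in series with renewal input. Station $i$ has iid nonconstant service times distributed as $S^{(i)}$, where $\E S^{(i)}<\E A<\infty$, and all the primitive sequences are independent. The stationary departure processes of all $k$ stations are renewal if and only if the laws of $A,S^{(1)},\ldots,S^{(k)}$ belong to one family $\M(c,h)$.
\end{corollary}

For the second theorem, we allow $A_n$ and $S_n$ to be real-valued. We regard $\{S_n\}$ as one row of iid weights, and $A_n=H(n+1)-H(n)$ as the increments of a height function $H$. In last passage percolation and in the directed polymer, the next height function is, respectively,
\begin{align}
 H'(n)&=\sup_{k\le n}\big(H(k)+S_k+\cdots+S_n\big), \label{eq:lpp}\\
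 H'(n)&=\log\sum_{k\le n}\exp\big(H(k)+S_k+\cdots+S_n\big). \label{eq:polymer}
\end{align}
We say that $F_A$ is a \emph{product form stationary law} if $H'$ is almost surely finite and its increments are again iid with law $F_A$.

\begin{theorem}\label{thm:growth}
Let the weight $S$ be real-valued and nonconstant.
\begin{itemize}
\item[(a)] $F_A$ is a product form stationary law for \eqref{eq:lpp} if and only if $F_A$ and $F_S$ belong to the same family $\M(c,h)$ and $F_A$ has the smaller rate.
\item[(b)] $F_A$ is a product form stationary law for \eqref{eq:polymer} if and only if $e^{-A}$ and $e^{-S}$ are gamma distributed with a common scale and $e^{-A}$ has the smaller shape parameter.
\end{itemize}
\end{theorem}

\begin{remark}
The ``if'' parts are known \cite{BCS,DMO,Sep}. The ``only if'' parts assume nothing about the tails of the weights. Part (a) shows, for example, that last passage percolation with Bernoulli, uniform or Gaussian weights has no stationary law with iid increments, whatever their mean. Part (b) is easier than part (a), because no truncation occurs at positive temperature.
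\end{remark}

Theorem~\ref{thm:growth} is proved in Section~\ref{sec:proof2}.

\section{Proofs of main results}\label{sec:proofs}

We begin with some relations that hold for every stable queue. Independence of the departures is first used in Section~\ref{sec:proof1}.

\subsection{The stationary queue and its tilted versions}\label{sec:basic}

The variable $V_0$ is independent of the pairs $(A_k,S_{k+1})$, $k\ge0$. The vector $(T_n,V_n)$ is a function of $V_0$ and of the pairs with $0\le k<n$. In particular, $S_{n+1}$ is independent of $(T_n,I_n)$, and
\begin{equation}\label{eq:dsb}
 d(\theta)=s(\theta)b(\theta),\qquad\theta\ge0 .
\end{equation}
The idle time enters both $V_{n+1}-V_n=S_{n+1}-A_n+I_n$ and $T_{n+1}-T_n=S_{n+1}+I_n$. It cancels in the difference, and so
\begin{equation}\label{eq:T}
 T_n=A_0+\cdots+A_{n-1}+V_n-V_0 .
\end{equation}

For $\theta>0$, the \emph{$\theta$-tilted queue} has interarrival law $e^{-\theta x}F_A(dx)/a(\theta)$ and service law $F_S$. Its mean interarrival time $m(\theta)$ is continuous and nonincreasing in $\theta$, with $m(0+)=\E A\le\infty$. Let $\E_{\theta,x}$ denote expectation for this queue started from $V_0=x$. By \eqref{eq:T}, for bounded measurable $g\ge0$,
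\begin{equation}\label{eq:change}
 \frac{\E\big[e^{-\theta T_n}g(V_n)\big]}{a(\theta)^n}
 =\int e^{\theta x}\,\E_{\theta,x}\big[e^{-\theta V_n}g(V_n)\big]\,\PP(V\in dx).
\end{equation}

If $m(\theta)>\E S$, the tilted queue is stable, and we write $\PP_\theta$ and $\E_\theta$ for its stationary version. Two copies of it driven by the same input coincide once both have idled. Hence the law of $V_n$ converges in total variation from every initial value. By dominated convergence, if $m(\theta)>\E S$ and $\E e^{\theta V}<\infty$, then
\begin{equation}\label{eq:limit}
 \lim_{n\to\infty}\frac{\E\big[e^{-\theta T_n}g(V_n)\big]}{a(\theta)^n}
 =\E e^{\theta V}\;\E_\theta\big[e^{-\theta V}g(V)\big].
\end{equation}

Put $X=S-A$. We have $W_0+S_0-A_0=W_1-I_0$ and $W_1I_0=0$. Therefore $e^{iu(W_0+S_0-A_0)}=e^{iuW_1}+e^{-iuI_0}-1$. Taking stationary expectations gives the BAR of the tilted queue:
\begin{equation}\label{eq:BAR}
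 \E_\theta e^{iuW}\,\big(1-\E_\theta e^{iuX}\big)=1-\E_\theta e^{-iuI},\qquad u\in\mathbb R .
\end{equation}
Its right-hand side is the boundary term.

\begin{lemma}\label{lem:tail}
Suppose that $\PP(S>A)>0$. Then $\PP(I>0)>0$, and there is $\eta\in[0,\infty)$ such that
\begin{equation}\label{eq:eta}
 \lim_{x\to\infty}x^{-1}\log\PP(V\ge x)=-\eta .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:stable} and fact (A1) of Appendix~\ref{app:facts}, the random walk with step $X$ drifts to $-\infty$. If $I=0$ almost surely, then $W_n=W_0+\sum_{k=0}^{n-1}(S_k-A_k)\to-\infty$, which is impossible.

The variable $W$ is distributed as the maximum of this walk. The strong Markov property at the first entrance to $[x,\infty)$ gives
\[
 \PP(W\ge x+y)\ge\PP(W\ge x)\,\PP(W\ge y),\qquad x,y\ge0 .
\]
Since $\PP(X>0)>0$, these probabilities are positive. Thus $-\log\PP(W\ge x)$ is finite, nondecreasing and subadditive, and its ratio to $x$ has a limit $\eta\in[0,\infty)$. Choose $K$ with $\PP(A\le K)>0$. By \eqref{eq:V} and \eqref{eq:WI},
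\[
 \PP(A\le K)\,\PP(V\ge x+K)\le\PP(W\ge x)\le\PP(V\ge x),
\]
and \eqref{eq:eta} follows.
\end{proof}

It follows that $\E e^{\theta V}$ is finite for $\theta<\eta$ and infinite for $\theta>\eta$. It also follows that $b'(\theta)<0$ and $b(\theta)<1$ for $\theta>0$.

\subsection{Proof of Theorem~\ref{thm:queue}}\label{sec:proof1}

Clearly (i) implies (ii). Appendix~\ref{app:suff} shows that (iii) implies (i), with $D$ distributed as $A$. We therefore assume (ii) and prove (iii). By induction, (ii) gives
\begin{equation}\label{eq:power}
 \E e^{-\theta T_n}=d(\theta)^n,\qquad\theta\ge0,\ n\ge1 .
\end{equation}

Suppose first that $\PP(S>A)=0$. Then $W=0$, and $S$ is bounded because it is independent of $A$. By \eqref{eq:T} and \eqref{eq:power},
\[
 d(\theta)^n=a(\theta)^n\,\E e^{-\theta S}\,\E e^{\theta S},\qquad n\ge1 .
\]
This forces $\E e^{-\theta S}\,\E e^{\theta S}=1$. By the equality case of the Cauchy--Schwarz inequality, $S$ is constant, and (iii) holds.

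For the rest of this subsection we assume that $\PP(S>A)>0$. The next two lemmas relate $F_S$ to $F_A$.

\begin{lemma}\label{lem:same}
We have $\eta>0$ and $d=a$. Moreover, $m(\theta)>\E S$ for $0<\theta<\eta$, and $m(\eta)=\E S$.
\end{lemma}

\begin{proof}
If $V_0\ge nK$ and $A_0,\ldots,A_{n-1}\le K$, then $I_0=\cdots=I_{n-1}=0$ and $T_n=S_1+\cdots+S_n$. Hence
\[
 d(1)^n\ge\PP(V\ge nK)\,\PP(A\le K)^n\,s(1)^n .
\]
By \eqref{eq:dsb} and \eqref{eq:eta}, this gives $b(1)\ge e^{-\eta K}\PP(A\le K)$. If $\eta=0$, letting $K\to\infty$ yields $b(1)\ge1$, a contradiction. So $\eta>0$. In particular $\E S<\infty$, and then $\E S<\E A$ by (A1). Consequently,
\[
 \theta_c=\sup\{\theta>0:m(\theta)>\E S\}
\]
is positive, though possibly infinite.

Let $0<\theta<\min(\eta,\theta_c)$. By \eqref{eq:limit} with $g=1$ and by \eqref{eq:power}, the sequence $(d(\theta)/a(\theta))^n$ has a finite positive limit. Hence $d(\theta)=a(\theta)$. By analyticity, $d=a$ on $[0,\infty)$. Now \eqref{eq:change} becomes
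\begin{equation}\label{eq:one}
 1=\int e^{\theta x}\,\E_{\theta,x}\big[e^{-\theta V_n}\big]\,\PP(V\in dx),\qquad\theta>0,\ n\ge1 .
\end{equation}

For $\theta<\theta_c$, Fatou's lemma in \eqref{eq:one} gives $\E e^{\theta V}\,\E_\theta e^{-\theta V}\le1$. So $\E e^{\theta V}<\infty$, and therefore $\theta_c\le\eta$.

Suppose that there is $\theta\in(\theta_c,\eta)$. In the $\theta$-tilted queue, the step $X$ has nonnegative mean and is not identically zero. By (A1), its random walk has infinite supremum. For any initial value, $V_n$ stochastically dominates the maximum of the first $n-1$ partial sums, so $V_n\to\infty$ in probability. Since $\E e^{\theta V}<\infty$, the right-hand side of \eqref{eq:one} tends to $0$, a contradiction. Thus $\theta_c=\eta$, and the statements about $m$ follow from its monotonicity and continuity.
\end{proof}

\begin{lemma}\label{lem:tilt}
For $t\ge0$, we have $a(\eta+t)=a(\eta)s(t)$. Equivalently,
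\begin{equation}\label{eq:tilt}
 F_S(dx)=e^{-\eta x}F_A(dx)/a(\eta).
\end{equation}
\end{lemma}

\begin{proof}
Fix $t>0$. By \eqref{eq:T} and \eqref{eq:D}, we have both $T_n\ge\sum_{k=0}^{n-1}A_k-V_0$ and $T_n\ge\sum_{k=1}^nS_k$. For $0<\theta<\eta$, it follows that
\[
 a(\theta+t)^n=\E e^{-\theta T_n-tT_n}\le\E e^{\theta V}\,a(\theta)^n\,s(t)^n .
\]
Take $n$th roots, let $n\to\infty$, and then let $\theta\uparrow\eta$. This gives $a(\eta+t)\le a(\eta)s(t)$.

For the reverse inequality, we start the queue with so much work that it does not idle. Put
\[
 M_n=\max_{1\le l\le n}\Big(\sum_{k=0}^{l-1}A_k-\sum_{k=1}^{l-1}S_k\Big),\qquad
 U_n=\sum_{k=0}^{n-1}(A_k-S_{k+1}).
\]
If $V_0\ge M_n$, then $I_0=\cdots=I_{n-1}=0$, and so $T_n=\sum_{k=1}^nS_k$.

Under $\tilde\PP$, let the $A_k$ have law $e^{-\eta x}F_A(dx)/a(\eta)$ and the $S_k$ have law $e^{-tx}F_S(dx)/s(t)$, all independent. By Lemma~\ref{lem:same}, the first law has mean $\E S$. The second has mean at most $\E S$. Thus $\gamma=\tilde\E(A-S)\ge0$, and both $M_n/n$ and $U_n/n$ tend to $\gamma$ almost surely under $\tilde\PP$. For $\varepsilon>0$, the event
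\[
 B_n=\{M_n\le(\gamma+\varepsilon)n,\ U_n\ge(\gamma-\varepsilon)n\}
\]
therefore satisfies $\tilde\PP(B_n)\to1$. Under $\PP$, the variable $V_0$ is independent of the pairs that determine $B_n$. Hence
\begin{align*}
 a(\eta+t)^n&=\E e^{-(\eta+t)T_n}\\
 &\ge\PP\big(V\ge(\gamma+\varepsilon)n\big)\,\E\big[e^{-(\eta+t)(S_1+\cdots+S_n)};B_n\big]\\
 &=\PP\big(V\ge(\gamma+\varepsilon)n\big)\,a(\eta)^ns(t)^n\,\tilde\E\big[e^{\eta U_n};B_n\big].
\end{align*}
By \eqref{eq:eta}, we obtain $a(\eta+t)\ge e^{-2\eta\varepsilon}a(\eta)s(t)$. Let $\varepsilon\downarrow0$.
\end{proof}

By \eqref{eq:tilt}, the laws $F_A$ and $F_S$ have the same support. They are nondegenerate because $\PP(S>A)>0$. Let $c$ be the left endpoint of this support. Subtracting $c$ from all $A_n$ and $S_n$ preserves (ii), \eqref{eq:stable} and $\eta$. So we may assume from now on that
\begin{equation}\label{eq:c0}
 c=0 .
\end{equation}

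The next lemma plays the role of Lemma 2 of \cite{DMW}. It shows that independence determines the boundary term of every tilted queue up to a constant factor.

\begin{lemma}\label{lem:factor}
For each $\theta\in(0,\eta)$, there is $C_\theta\in(0,\infty)$ such that
\begin{equation}\label{eq:factor}
 1-\E_\theta e^{-zI}=C_\theta\big(b(\theta)-b(\theta+z)\big),\qquad z\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
By (ii), \eqref{eq:power} and Lemma~\ref{lem:same}, we have $\E e^{-\theta T_n-yD_n}=a(\theta)^nd(y)$ for $y\ge0$. Dividing by $s(y)$ removes the independent term $S_{n+1}$ and gives
\[
 \E e^{-\theta T_n-yI_n}=a(\theta)^nb(y).
\]
Let $f(x)=e^{-\theta x}(1-e^{-zx})$ and $g(v)=\E f((A-v)^+)$. Since $A_n$ is independent of $(T_n,V_n)$, the cases $y=\theta$ and $y=\theta+z$ yield
\[
 a(\theta)^{-n}\,\E\big[e^{-\theta T_n}g(V_n)\big]=b(\theta)-b(\theta+z).
\]
By \eqref{eq:limit}, this equals $\E e^{\theta V}\,\E_\theta[e^{-\theta V}g(V)]$. Because $f(0)=0$,
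\[
 e^{-\theta v}g(v)=\int_{(v,\infty)}\big(1-e^{-z(x-v)}\big)e^{-\theta x}F_A(dx)
 =a(\theta)\,\E_\theta\big[1-e^{-z(A-v)^+}\big].
\]
Integrating over the stationary law of $V$ in the tilted queue proves \eqref{eq:factor}, with $C_\theta^{-1}=a(\theta)\,\E e^{\theta V}$.
\end{proof}

The BAR \eqref{eq:BAR} still contains the unknown transform of $W$. We remove it by means of a symmetry that follows from \eqref{eq:tilt}.

\begin{lemma}\label{lem:FE}
For all $\theta>0$ and $0<z<\eta$,
\begin{multline}\label{eq:FE}
 \Big(1-\frac{a(\theta+z)\,a(\eta-z)}{a(\theta)\,a(\eta)}\Big)\big(b(\theta)-b(\eta)\big)\\
 =\big(m(\theta)-\E S\big)\,\frac{b(\theta)-b(\theta+z)}{-b'(\theta)}\,\big(b(\theta)-b(\eta-z)\big).
\end{multline}
\end{lemma}

\begin{proof}
First let $0<\theta<\eta$, and put $\delta=\eta-\theta$. Consider the random walk with step $X$ under $\PP_\theta$. Let $G_+$, $G_-$ and $\zeta$ be its ladder quantities, as defined in (A2), and put $\chi(z)=\int e^{-zx}G_-(dx)$.

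Substituting the two formulas of (A2) in \eqref{eq:BAR}, we find that $1-\E_\theta e^{-iuI}$ is a positive constant multiple of $1-\chi(iu)$. By uniqueness of Fourier transforms, the same relation holds between the Laplace transforms. Lemma~\ref{lem:factor} then gives, for some $C'_\theta>0$,
\begin{equation}\label{eq:chi}
 1-\chi(z)=C'_\theta\big(b(\theta)-b(\theta+z)\big),\qquad z\ge0 .
\end{equation}

By \eqref{eq:tilt}, the law of $(S,A)$ under $\PP_\theta$ is proportional to $e^{-\eta x-\theta y}F_A(dx)F_A(dy)$. Interchanging the two coordinates shows that
\[
 \PP_\theta(X\in dx)=e^{-\delta x}\,\PP_\theta(-X\in dx).
\]
Multiply these densities along a path, up to its first entrance to $(0,\infty)$. This gives $G_+(dx)=e^{-\delta x}G_-(dx)$. The factorization in (A2) therefore reads
\begin{equation}\label{eq:symmetric}
 1-\E_\theta e^{zX}=(1-\zeta)\big(1-\chi(z)\big)\big(1-\chi(\delta-z)\big),\qquad z\in i\mathbb R .
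\end{equation}
Since $\E_\theta e^{\delta X}=1$, both sides are continuous on the strip $0\le\operatorname{Re}z\le\delta$ and analytic in its interior. By (A3), \eqref{eq:symmetric} holds on the whole strip.

For $0\le z\le\delta$, \eqref{eq:tilt} gives $\E e^{zS}=a(\eta-z)/a(\eta)$. Combining \eqref{eq:chi} and \eqref{eq:symmetric}, we obtain a constant $K_\theta$ such that, for these $z$,
\[
 1-\frac{a(\theta+z)\,a(\eta-z)}{a(\theta)\,a(\eta)}
 =K_\theta\big(b(\theta)-b(\theta+z)\big)\big(b(\theta)-b(\eta-z)\big).
\]
Divide by $z$ and let $z\downarrow0$. Since $m(\eta)=\E S$,
\[
 m(\theta)-\E S=-K_\theta\,b'(\theta)\big(b(\theta)-b(\eta)\big).
\]
Eliminating $K_\theta$ proves \eqref{eq:FE} on the open triangle $\{\theta>0,\ z>0,\ \theta+z<\eta\}$. Both sides of \eqref{eq:FE} are real analytic on the connected set $(0,\infty)\times(0,\eta)$, so they agree on all of it.
\end{proof}

We now complete the proof of Theorem~\ref{thm:queue} by letting $\theta\to\infty$ in \eqref{eq:FE}. Put $\rho=a(\eta)\in(0,1)$. By \eqref{eq:dsb} and Lemmas~\ref{lem:same} and \ref{lem:tilt},
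\begin{equation}\label{eq:b}
 b(x)=\frac{a(x)}{s(x)}=\rho\,\frac{a(x)}{a(x+\eta)},\qquad x\ge0 .
\end{equation}
By \eqref{eq:c0} and (A4), as $\theta\to\infty$,
\begin{equation}\label{eq:slow}
 \frac{a(\theta+z)}{a(\theta)}\to1\ \ \text{for each }z\ge0,\qquad m(\theta)\to0,\qquad b(\theta)\to\rho .
\end{equation}
Let $h\ge0$ be the left endpoint of the support of the nonzero measure $x\,\PP(I\in dx)$. For $z>0$, the function $x\mapsto(1-e^{-zx})/x$ extends to a bounded continuous function on $[0,\infty)$, whose value at $h$ is $e_h(z)$. Applying (A4) to this measure gives
\[
 \frac{b(\theta)-b(\theta+z)}{-b'(\theta)}
 =\frac{\E\big[(1-e^{-zI})e^{-\theta I}\big]}{\E\big[Ie^{-\theta I}\big]}\longrightarrow e_h(z).
\]
Writing $x=\eta-z$, the limit of \eqref{eq:FE} is therefore
\begin{equation}\label{eq:FElimit}
 \Big(\frac{a(x)}{\rho}-1\Big)\big(b(\eta)-\rho\big)=\E S\cdot e_h(\eta-x)\,\big(b(x)-\rho\big),\qquad0<x<\eta .
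\end{equation}

Define
\[
 u(x)=\frac1{a(x)}-\frac1\rho,\qquad\kappa=\frac{b(\eta)-\rho}{\rho\,\E S}.
\]
Divide \eqref{eq:FElimit} by $a(x)$ and use \eqref{eq:b}. We get
\[
 -\kappa\,u(x)=e_h(\eta-x)\big(u(x+\eta)-u(x)\big).
\]
Since $u(\eta)=0$ and $u(0)\ne0$, letting $x\downarrow0$ shows that $\kappa=e_h(\eta)$. Hence
\[
 e_h(\eta-x)\,u(x+\eta)=\big(e_h(\eta-x)-e_h(\eta)\big)\,u(x).
\]
Multiplying by $-e^{h(\eta-x)}$ turns this into
\begin{equation}\label{eq:difference}
 e_h(x-\eta)\,u(x+\eta)=e_h(x)\,u(x).
\end{equation}
By analyticity, \eqref{eq:difference} holds for all $x>0$.

By Lemma~\ref{lem:tilt}, $\rho\,u(\eta+t)=1/s(t)-1$. Taking $x=\eta+t$ in \eqref{eq:difference}, we see that the positive function
\[
 \Pi(t)=\frac{1-s(t)}{s(t)\,e_h(t)},\qquad t>0,
\]
has period $\eta$. Fix $t,t'>0$ and let the integer $k$ tend to infinity. By \eqref{eq:slow} and Lemma~\ref{lem:tilt}, $s(t+k\eta)/s(t'+k\eta)\to1$. Also $e_h(t+k\eta)/e_h(t'+k\eta)\to1$, and $1-s(\theta)\to\PP(S>0)>0$ as $\theta\to\infty$. Thus
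\[
 \frac{\Pi(t)}{\Pi(t')}=\frac{\Pi(t+k\eta)}{\Pi(t'+k\eta)}\longrightarrow1 .
\]
So $\Pi$ is a positive constant, and
\[
 s(t)=\frac1{1+\Pi\,e_h(t)},\qquad t>0 .
\]
For $h=0$, this is the transform of an exponential law. For $h>0$, it equals $(1-q)/(1-qe^{-ht})$ with $q=\Pi/(h+\Pi)$, the transform of a geometric law on $\{0,h,2h,\ldots\}$. Hence $F_S\in\M(0,h)$. By \eqref{eq:tilt}, the probability measure $F_A$ is proportional to $e^{\eta x}F_S(dx)$, so it belongs to the same family. Undoing the shift gives (iii). \qed

\subsection{Proof of Theorem~\ref{thm:growth}}\label{sec:proof2}

The ``if'' parts are proved in Appendix~\ref{app:suff}. Let $\sigma(x)=x^+$ for \eqref{eq:lpp}, and let $\sigma(x)=\log(1+e^x)$ for \eqref{eq:polymer}. Put $V_n=H'(n)-H(n)$ and $D_n=H'(n+1)-H'(n)$. Separating the last term in \eqref{eq:lpp} or \eqref{eq:polymer} shows that \eqref{eq:V} and \eqref{eq:D} hold with
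\[
 W_{n+1}=\sigma(V_n-A_n),\qquad I_n=\sigma(A_n-V_n).
\]
In both cases, $W_n$ is a function of the pairs $(A_k,S_k)$ with $k<n$. For \eqref{eq:lpp}, it is given by \eqref{eq:stable}.

We first show that independence of the increments controls the lower tail of the weights.

\begin{lemma}\label{lem:lower}
Suppose that $D_0$ and $D_1$ are independent. Then $\E e^{-\theta S}<\infty$ for all $\theta>0$. In the case \eqref{eq:lpp}, $S$ is bounded below.
\end{lemma}

\begin{proof}
Let $L(x)=\PP(S<-x)$. Choose $y$ and $K$ such that $p=\PP(D\le y)-L(K)>0$. Each of $D_1$ and $S_2$ is independent of $D_0$. Hence the event
\[
 \{D_0<-x,\ D_1\le y,\ S_2\ge-K\}
\]
has probability at least $p\,\PP(D<-x)$. On this event, $S_1\le D_0<-x$ and $A_1-W_1-S_1\le I_1\le y+K$. Since $S_1$ is independent of $(W_1,A_1)$, we obtain, for every $r\ge0$,
\begin{equation}\label{eq:lower}
 p\,\PP(I\le r)\,L(x+r)\le p\,\PP(D<-x)\le L(x)\,\PP(W_1-A_1>x-y-K).
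\end{equation}
The last factor tends to $0$ as $x\to\infty$. Choose $r>0$ with $\PP(I\le r)>0$. For each $\varepsilon>0$, we then have $L(x+r)\le\varepsilon L(x)$ for all large $x$. This proves the first claim.

Now consider \eqref{eq:lpp}. If $\PP(I=0)>0$, then \eqref{eq:lower} with $r=0$ shows that $L(x)=0$ for large $x$. If $\PP(I=0)=0$, then $W=0$ and $A>S$ almost surely. By independence, $A$ is bounded below. The last factor in \eqref{eq:lower} then vanishes for large $x$, and hence so does $L(x+r)$.
\end{proof}

Assume that $F_A$ is a product form stationary law for \eqref{eq:lpp}. By Lemma~\ref{lem:lower}, $S$ is bounded below. So is $A$, because it is distributed as $D_0\ge S_1$. After a common shift, we have a stable $GI/GI/1$ queue with renewal departures and nonconstant service time. By Theorem~\ref{thr:queue-ref}, $F_A$ and $F_S$ lie in one family. By \eqref{eq:stable} and (A1), $F_A$ has the smaller rate. This proves (a).

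Assume next that $F_A$ is a product form stationary law for \eqref{eq:polymer}. By Lemma~\ref{lem:lower}, $s(\theta)$ is finite for all $\theta>0$. So is $a(\theta)$, again because $A$ is distributed as $D_0\ge S_1$.

Let $f$ be bounded and measurable. Since $D_1=I_1+S_2$ is independent of $D_0$, dividing by $s(\theta)$ gives
\[
 \E\big[f(D_0)e^{-\theta I_1}\big]=\E f(D_0)\,b(\theta),\qquad\theta\ge0 .
\]
Thus $I_1$ is independent of $D_0$. Here $\sigma$ is one-to-one, so $A_1-V_1$ is also independent of $D_0$. Because $A_1$ is independent of $(D_0,V_1)$,
\[
 \E e^{-iuA}\,\Big(\E\big[f(D_0)e^{iuV_1}\big]-\E f(D_0)\,\E e^{iuV_1}\Big)=0,\qquad u\in\mathbb R .
\]
The function $\E e^{-zA}$ is analytic for $\operatorname{Re}z>0$ and continuous for $\operatorname{Re}z\ge0$. By (A3), the first factor vanishes on no interval. The second factor is continuous, so it vanishes identically. Hence $D_0$ and $V_1$ are independent.

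Put $\xi=e^{-D_0}$ and $\xi'=e^{-V_1}$. These variables are independent, and so are
\[
 \xi+\xi'=e^{-S_1}\qquad\text{and}\qquad\xi'/\xi=e^{A_0-V_0}.
\]
If one of $\xi,\xi'$ were constant, the sum and the ratio would be independent one-to-one functions of the other. Both would then be constant, contrary to the assumption on $S$. By Lukacs's theorem (A5), $\xi$ and $\xi'$ are gamma distributed with a common scale. Since $e^{-A}$ is distributed as $\xi$ and $e^{-S}$ as $\xi+\xi'$, part (b) follows. \qed

\section{Concluding remarks}\label{sec:conclusion}

We close with two problems that our method does not settle. The first concerns how much independence is needed. For the polymer, we used only the independence of two consecutive increments, together with invariance of their law. For the queue, we needed condition (ii) for all $n$, because the tilted queues appear only in the limit \eqref{eq:limit}.

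\begin{question}
Does the independence of $D_0$ and $D_1$ alone imply condition (iii) of Theorem~\ref{thm:queue}?
\end{question}

The second concerns larger systems. Identity \eqref{eq:T} has an analogue for queues in series, but Lemma~\ref{lem:FE} relies on the Wiener--Hopf factorization, which is one-dimensional. For this reason, Corollary~\ref{cor:tandem} assumes that every internal flow is renewal, and we do not treat queues with several servers.

\begin{question}
Does Corollary~\ref{cor:tandem} remain true if only the departures from the last station are assumed to be renewal? Which $GI/GI/k$ queues with $k\ge2$ have renewal departures?
\end{question}

\appendix

\section{Some facts on random walks and transforms}\label{app:facts}

Facts (A1) and (A2) are in Chapters XII and XVIII of \cite{Feller}. They concern a random walk started at $0$ whose step $X$ is not identically zero.

\medskip\noindent\textbf{(A1)} The supremum of the walk is either almost surely infinite or almost surely finite. In the latter case, the walk drifts to $-\infty$. If $\E X^+<\infty$, the latter case occurs if and only if $\E X<0$.

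\medskip\noindent\textbf{(A2)} Suppose that the walk drifts to $-\infty$, and let $W$ be its maximum. Let $G_+$ be the defective law of its position at the first entrance to $(0,\infty)$, with total mass $\|G_+\|<1$. Let $G_-$ be the law of the absolute value of its position at the first entrance to $(-\infty,0)$. Let $\zeta<1$ be the probability that the walk enters $[0,\infty)$ at a positive time and that the first such entrance is at $0$. Then, for real $u$,
\begin{align*}
 1-\E e^{iuX}&=(1-\zeta)\Big(1-\int e^{iux}G_+(dx)\Big)\Big(1-\int e^{-iux}G_-(dx)\Big),\\
 \E e^{iuW}&=\frac{1-\|G_+\|}{1-\int e^{iux}G_+(dx)} .
\end{align*}

\medskip\noindent\textbf{(A3)} Let a function be analytic on $0<\operatorname{Re}z<\delta$ and continuous up to the imaginary axis. If it vanishes on an interval of that axis, then it vanishes identically. This follows from the Schwarz reflection principle.

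\medskip\noindent\textbf{(A4)} Let $\mu$ be a nonzero measure on $[0,\infty)$ whose Laplace transform is finite on $(0,\infty)$, and let $h$ be the left endpoint of its support. As $\theta\to\infty$, the probability measures proportional to $e^{-\theta x}\mu(dx)$ converge weakly to the point mass at $h$, and their means converge to $h$. Indeed, for $\varepsilon>0$, the mass and the first moment of $e^{-\theta x}\mu(dx)$ beyond $h+2\varepsilon$ are $O(e^{-\theta(h+2\varepsilon)})$, whereas its total mass is at least $e^{-\theta(h+\varepsilon)}\mu([h,h+\varepsilon])$.

\medskip\noindent\textbf{(A5)} Let $\xi$ and $\xi'$ be independent, positive and nonconstant. Then $\xi+\xi'$ and $\xi'/\xi$ are independent if and only if $\xi$ and $\xi'$ are gamma distributed with a common scale \cite{Lukacs}.

\section{Sufficiency and the proof of Corollary~\ref{cor:tandem}}\label{app:suff}

If $S$ is constant and $A\ge S$, then $D_n=A_n$. For the other cases of Theorems~\ref{thm:queue} and \ref{thm:growth}\label{thr:queue-ref}, we recall the standard argument of \cite{BCS,Sep}, with $\sigma$ as in Section~\ref{sec:proof2}. Let $V^*$ be independent of $(A,S)$, with the following law.
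\begin{itemize}
\item Suppose that $F_A,F_S\in\M(c,h)$ have rates $\lambda_A<\lambda_S$. (In Theorem~\ref{thm:queue}, this inequality follows from stability.) Then $V^*$ has the law in $\M(c,h)$ with rate $\lambda_S-\lambda_A$.
\item Suppose that $e^{-A}$ and $e^{-S}$ are gamma with shapes $\alpha_A<\alpha_S$ and a common scale. Then $e^{-V^*}$ is gamma with shape $\alpha_S-\alpha_A$ and the same scale.
\end{itemize}
Put $N=A-\sigma(A-V^*)=V^*-\sigma(V^*-A)$. In the first case, $N=\min(A,V^*)$. In the second, $e^{-N}=e^{-A}+e^{-V^*}$. By the memoryless property or by (A5), $N$ is independent of $A-V^*$ and has law $F_S$. Replacing $N$ by $S$, we see that
\begin{equation}\label{eq:burke}
 \big(S+\sigma(A-V^*),\ S+\sigma(V^*-A)\big)\quad\text{has the same law as}\quad(A,V^*).
\end{equation}

In particular, the law of $V^*$ is stationary for the Markov chain $\{V_n\}$. In both cases $\E S<\E A$, so $H'$ is finite and the stationary law is unique. Indeed, if the chain is started from $x$ at time $-j$, then $x$ enters $W_0$ only through the term $x-A_{-j}+\sum_{k=1}^{j-1}(S_{-k}-A_{-k})$ of the maximum or of the logarithmic sum, and this term tends to $-\infty$. Thus $V_0$ is distributed as $V^*$. By \eqref{eq:burke} and induction, $D_0,\ldots,D_{n-1},V_n$ are independent for every $n$, and each $D_k$ has law $F_A$.

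\begin{proof}[Proof of Corollary~\ref{cor:tandem}]
Suppose that all the departure processes are renewal. By Theorem~\ref{thm:queue}, the laws of $A$ and $S^{(1)}$ lie in one family $\M(c,h)$, and the input to station $2$ is renewal with law $F_A$. This input is independent of the service times at station $2$, so the theorem applies again. Since $F_A$ determines $(c,h)$, induction places all the laws in the same family. The converse follows from the implication (iii)$\Rightarrow$(i), applied to one station after another.
\end{proof}

\end{document}
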